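\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}_\lambda}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{Growth of Whittaker functions and a conjecture of Zuckerman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zuckerman conjectured that the spherical Whittaker functions on $\mathrm{SL}_n(\R)$, growing ones included, have a basis whose asymptotics on the positive chamber are given by the $n!$ nilpotent Toda matrices. For $n=3$ this is a theorem of To and Templier. We show that the corresponding statement is false for every $n\ge4$. For $n\ge8$ it fails for every spectral parameter, even if only absolute values are prescribed. We also prove a corrected statement for all $n$ and all spectral parameters, uniformly on the whole chamber.
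\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The Fourier expansion of a weak Maass form involves the Bessel functions $K_\nu(y)$ and $I_\nu(y)$, whose logarithms are asymptotic to $-y$ and $y$. On $\mathrm{SL}_n(\R)$ their place is taken by a space of Whittaker functions of dimension $N:=n!$. Zuckerman used the WKB approximation to predict the exponential behavior of a basis of this space. For $n=3$, parts of his conjecture were proved by To, and Templier improved the result by means of Givental's integral \cite{Gi}. Miller and Trinh \cite{MT} used these asymptotics to exclude growing Whittaker functions from exponentially bounded eigenfunctions for $\mathrm{SL}_3(\mathbb Z)$. We follow their account \cite[Section 3]{MT} of the conjecture and of the theorem of To and Templier. Our purpose is to decide the conjecture for the remaining $n$.\\

We first fix notation. For $y=(y_1,\dots,y_{n-1})$ put $q_i:=y_i^2$. Let $L$ be the tridiagonal matrix with diagonal $p_1,\dots,p_n$, superdiagonal $q_1,\dots,q_{n-1}$ and subdiagonal $-1,\dots,-1$. The leading principal minors of $z+L$ are
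\begin{align}\label{rec}
D_0=1,\qquad D_1=z+p_1,\qquad D_j=(z+p_j)D_{j-1}+q_{j-1}D_{j-2}.
\end{align}
We call $p\in\C^n$ a \emph{Toda point} of size $n$ over $y$ if $L$ is nilpotent, that is, if $D_n=z^n$. Counted with multiplicity, there are $N$ of them. The \emph{critical value} of $p$ is
\[
S(p):=\sum_{i=1}^{n-1}(p_1+\dots+p_i).
\]
A \emph{labelling} is a list of functions $S_1,\dots,S_N$ on $\R_{>0}^{n-1}$, homogeneous of degree one, whose values at each $y$ are the critical values over $y$ with multiplicity. For $n=3$ one can take $\pm(y_1^{2/3}+\varrho y_2^{2/3})^{3/2}$ with $\varrho^3=1$.

Put $\theta_i:=y_i\,\partial/\partial y_i$, $\theta_0=\theta_n:=0$ and $\partial_i:=\theta_i-\theta_{i-1}$. Let $\widehat D_n$ be obtained from $D_n$ by replacing $p_i$ with $\partial_i$. For $\lambda\in\C^n$ with $\sum\lambda_i=0$, let $\W$ be the space of smooth functions $\phi$ on $\R_{>0}^{n-1}$ such that
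\begin{align}\label{toda}
\widehat D_n\phi=(z+\lambda_1)\cdots(z+\lambda_n)\,\phi\qquad\text{for all }z.
\end{align}
Up to a monomial factor and the substitution $y\mapsto2\pi y$, these are the spherical Whittaker functions with parameter $\lambda$, restricted to the diagonal torus. We have $\dim\W=N$ for every $\lambda$ (see \cite{Ko,Ha}, and \cite{Gi} for the form \eqref{toda}).

Let $\mathcal C:=[1,\infty)^{n-1}$. The conjecture reads as follows.

\begin{itemize}
\item[(Z)] There are a basis $\phi_1,\dots,\phi_N$ of $\W$ and a labelling such that, for $y\in\mathcal C$ with $|y|$ large, each $\phi_m$ has a continuous logarithm with
\[
\log\phi_m(y)=S_m(y)+o(|y|).
\]
\end{itemize}
The theorem of To and Templier is stated in \cite{MT} with $\log\phi_m\sim S_m$, which implies (Z) for $n=3$ and every $\lambda$. One may also discard phases and zeros, and ask only for the size of the functions. Put $\phi^*(y):=\max\{|\phi(y+v)|\ :\ v\in[0,1]^{n-1}\}$, and consider the following weaker statement.
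\begin{itemize}
\item[(Z$'$)] There are a basis of $\W$ and a labelling such that, on $\mathcal C$,
\[
\log\phi_m^*(y)=\re S_m(y)+o(|y|).
\]
\end{itemize}

\begin{thm}\label{Main1}
Zuckerman's conjecture is false for every $n\ge4$. More precisely,
\begin{enumerate}
\item if $n\ge4$ and $\overline\lambda$ is a permutation of $\lambda$, then {\rm(Z)} is false;
\item if $n\ge8$, then {\rm(Z)} and {\rm(Z$'$)} are false for every $\lambda$.
\end{enumerate}
\end{thm}

\begin{rmk*}
Part (1) covers all real parameters and all self-dual unitary parameters. For $4\le n\le7$ we do not decide (Z$'$), nor (Z) for the other values of $\lambda$.
\end{rmk*}

What fails is the existence of a single basis for the whole chamber. The predicted growth rates themselves are correct.

\begin{thm}\label{Main2}
Let $n\ge2$ and let $\lambda$ be arbitrary. For each nonzero $\phi\in\W$ there is a continuous function $h_\phi$ on $\R_{\ge0}^{n-1}$, homogeneous of degree one, such that
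\[
\log\phi^*(y)=h_\phi(y)+o(|y|)\qquad\text{uniformly on }\mathcal C.
\]
Put $h_0:=-\infty$. For each $y$ and each real $a$, the set $\{\phi : h_\phi(y)\le a\}$ is a subspace, and its dimension is the number of critical values over $y$ with real part at most $a$. In particular, $h_\phi(y)$ is the real part of a critical value.
\end{thm}

\begin{cor}\label{MainCor}
The orthant $\R_{>0}^{n-1}$ has a finite partition into semialgebraic cones, independent of $\lambda$, such that {\rm(Z$'$)} holds on the intersection of $\mathcal C$ with each cone.
\end{cor}

On a single ray, the growth rates follow from Perron's classical theorem on linear systems. Near a generic ray they can be read off from Givental's stationary phase expansions \cite{Gi}. Theorem \ref{Main2} is uniform across the multiple Toda points and up to the faces $y_i=1$.

The obstruction in Theorem \ref{Main1} comes from double Toda points over positive $y$, which are the turning points of the WKB method. There are none for $n\le3$. For $n=4$ an example is
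\[
q=(1350,250,216),\qquad p=(30,-50,14,6).
\]
Real double points give part (1). For part (2) we construct a non-real double point which can be encircled inside the real chamber.\\

Section \ref{s2} collects the facts we need about the Toda equations, and Section \ref{s3} proves Theorem \ref{Main2}. In Section \ref{s4} we show that the functions $h_{\phi_m}$ of a basis satisfying (Z$'$) have no corners. The double points are constructed in Section \ref{s5}, and Theorem \ref{Main1} is deduced in Section \ref{s6}.

\section{The Toda equations}\label{s2}

\subsection{Algebraic aspect}

Give $p_i$ degree $1$ and $q_i$ degree $2$. Let $\mathcal A$ be the quotient of $\C[q,p]$ by the coefficients $H_1,\dots,H_n$ of $D_n-z^n$. This is the quantum cohomology ring of the flag manifold \cite{GK}. At $q=0$ the $H_j$ are the elementary symmetric polynomials. Hence $\mathcal A$ is free over $\C[q]$, with basis the $N$ monomials $p^\alpha$, $0\le\alpha_i\le n-i$. The trace of multiplication by $S$ is a polynomial in $q$ of degree one, so it vanishes:
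\begin{align}\label{trace}
\text{the critical values over any $y$ have sum zero.}
\end{align}
A Toda point is simple if and only if the map $p\mapsto D_n$ is locally biholomorphic there. For $\delta\in\C^{n-1}$ we write
\[
\ell_\delta(p):=\sum_i(p_1+\dots+p_i)\delta_i.
\]
The first three parts of the next lemma are standard; compare \cite{GK,Ko2}.

\begin{lmm}\label{basic}
Let $Y$ be the scheme of pairs $(q,p)$ with $D_n=z^n$ and $q_1\cdots q_{n-1}\ne0$.
\begin{enumerate}
\item The coefficients of $D_{n-1}$ identify $Y$, over $\R$, with a Zariski open subset of affine space. The simple points form a nonempty Zariski open subset.
\item On $Y$ we have $dS=\sum_i(p_1+\dots+p_i)\,dy_i/y_i$.
\item On $Y$ we have $D_{n-1}(0)^n=\pm\prod_jq_j^j$.
\item If $p_0$ is a real Toda point and $p$ is a Toda point over the same $q$ with $\re p=p_0$, then $p=p_0$.
\end{enumerate}
\end{lmm}

\begin{proof}
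By \eqref{rec}, the Euclidean algorithm recovers $(q,p)$ from $z^n$ and $D_{n-1}$. The projection to $q$ is finite, hence generically \'etale. This gives (1).

The Toda Hamiltonians $H_j$ Poisson commute, so the form in (2) is closed on every branch of simple points. It is homogeneous of degree one, so it is the differential of its contraction with $\sum\theta_i$, which is $S$. Now (2) follows by density.

By \eqref{rec} we have $\mathrm{Res}(D_{j+1},D_j)=\pm q_j^j\,\mathrm{Res}(D_j,D_{j-1})$, which gives (3). Finally $H_1=H_2=0$ gives $\sum p_i^2=2\sum q_i$. Comparing real parts for $p$ and $p_0$, we obtain (4).
\end{proof}

\begin{lmm}\label{fold}
Let $p_0$ be a Toda point of multiplicity two over $y_0\in\R_{>0}^{n-1}$. There are holomorphic functions $T,\zeta$ near $y_0$, with $\zeta(y_0)=0$ and $d\zeta\ne0$, such that the two Toda points near $p_0$ coincide exactly on $\zeta=0$ and have critical values
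\[
S_\pm=T\pm\zeta^{3/2}.
\]
If $p_0$ is real, then $T$ and $\zeta$ can be taken real for real $y$.
\end{lmm}

\begin{proof}
Choose a linear form $x$ in $p$ that generates the local algebra of the fiber at $p_0$, and choose it real if $p_0$ is real. Locally $Y$ has an equation $(x-x_0(y))^2=\zeta(y)$, and $d\zeta\neq0$ since $Y$ is smooth. The two points are $P\pm P'\sqrt\zeta$, with $P,P'$ holomorphic and $P'(y_0)\ne0$. Thus $S_\pm=T\pm A_1\sqrt\zeta$.

Lemma \ref{basic}(2) gives $2\zeta\,dA_1+A_1d\zeta=2\zeta\nu$ for a holomorphic form $\nu$ with $\nu(y_0)\ne0$. Hence $A_1=A\zeta$ with $A(y_0)\ne0$. We replace $\zeta$ by $(A^2)^{1/3}\zeta$.
\end{proof}

\subsection{Analytic aspect}

For $\phi\in\W$ put $\Phi:=(\partial^\alpha\phi)_\alpha$, where $0\le\alpha_i\le n-i$. Give $\partial_i$ degree one. Let $X$ be a polynomial in the $q_i$ and $\partial_i$ of degree at most $d$. Write its part of degree $d$, with $p$ in place of $\partial$, as
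\[
\sum_\alpha c_\alpha(q)p^\alpha+\sum_jg_jH_j
\]
with homogeneous coefficients. Commutators lower the degree. So by \eqref{toda}, $X$ acts on $\W$ as $\sum c_\alpha\partial^\alpha$ plus an operator of lower degree. Induction gives a system
\[
\theta_i\Phi=A_i(q)\Phi.
\]
The $(\alpha,\alpha')$ entry of $A_i$ is a polynomial of degree at most $|\alpha|+1-|\alpha'|$. The parts of exactly this degree form the matrix $Q_i(y)$ of multiplication by $p_1+\dots+p_i$ in $\mathcal A$.

It follows that $\phi$ extends holomorphically to the convex cone
\[
\Omega:=\{y\in(\C^\times)^{n-1} : |\arg y_i|<\pi/4\}.
\]
For each $y\in\Omega$, the map $\phi\mapsto\Phi(y)$ is injective, hence an isomorphism $\W\to\C^N$. Put $\Psi(t,u):=(t^{-|\alpha|}\Phi_\alpha(tu))_\alpha$. Uniformly for bounded $u\in\Omega$ and $t\ge1$, we have
\begin{align}
u_i\frac{\partial\Psi}{\partial u_i}&=t\bigl(Q_i(u)+O(1/t)\bigr)\Psi,\label{ueq}\\
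\frac{\partial\Psi}{\partial t}&=\bigl(Q(u)+O(1/t)\bigr)\Psi,\qquad Q:=\sum_iQ_i.\label{teq}
\end{align}
The eigenvalues of $Q(u)$ are the critical values over $u$. The coefficients of these equations remain bounded when some $u_i$ tend to $0$.

\section{Proof of Theorem \ref{Main2}}\label{s3}

We call $(t,u)$ \emph{admissible} if $u\in\Omega$ and $|tu_i|\ge1$ for all $i$. The next lemma uses Lyapunov's method of quadratic forms, as in the theory of exponential dichotomies \cite{Co}.

\begin{lmm}\label{dich}
Let $u_0\in\overline\Omega$. Suppose that $a\in\R$ is not the real part of a critical value over $u_0$, and that $d$ of these values have real part less than $a$. There is a subspace $E_a\subset\W$ of dimension $d$ such that, for admissible $(t,u)$ with $u$ near $u_0$ and $t$ large in terms of $\phi$,
\[
|\Psi(t,u)|\le t^Ce^{at}\quad\text{if }\phi\in E_a,\qquad
|\Psi(t,u)|\ge e^{at}\quad\text{if }\phi\notin E_a.
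\]
\end{lmm}

\begin{proof}
Apply Lyapunov's theorem to the two spectral subspaces of $Q(u_0)-a$. This gives a Hermitian form $J$, with $d$ negative and $N-d$ positive squares, such that
\[
\re J\bigl((Q(u_0)-a)v,v\bigr)\ge|v|^2.
\]
We write $J(v):=J(v,v)$. By \eqref{teq} there are a ball $B$ about $u_0$ and constants $t_0,\kappa>0$ such that $v(t):=e^{-at}\Psi(t,u)$ satisfies
\[
\frac{d}{dt}J(v)\ge|v|^2\ge2\kappa|J(v)|\qquad(t\ge t_0,\ u\in B\cap\Omega).
\]
There are two possibilities.
\begin{enumerate}
\item[(a)] $J(v(t))\le0$ for all $t\ge t_0$. Then $\int_{t_0}^\infty|v|^2dt\le C|v(t_0)|^2$. Since $|v'|\le C|v|$, we get $|v(t)|\le C|v(t_0)|$.
\item[(b)] $J(v(t_1))>0$ for some $t_1\ge t_0$. Then $|v(t)|\ge cJ(v(t_1))^{1/2}e^{\kappa(t-t_1)}$ for $t\ge t_1$.
\end{enumerate}
The $\phi$ of type (a) are those for which $v$ is bounded, so they form a subspace $E(u)$. As $J\le0$ on it, its dimension is at most $d$. Conversely, the solutions for which $v(t_1)$ lies in a fixed negative subspace of dimension $d$ satisfy $J\le0$ on $[t_0,t_1]$. Letting $t_1\to\infty$ and taking a limit point in the Grassmannian, we find $\dim E(u)=d$.

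By \eqref{ueq}, for bounded $u,u'\in\Omega$ we have
\begin{align}\label{lip}
|\Psi(t,u')|\le e^{Ct|\log u-\log u'|}\,|\Psi(t,u)|.
\end{align}
For fixed $\phi$, the gap between (a) and (b) makes each of them an open condition on $u$. Since $B\cap\Omega$ is connected, $E(u)=:E_a$ is independent of $u$.

Let $(t,u)$ be admissible with $t$ large. By \eqref{lip} at $t_0$, the map $\phi\mapsto v(t_0)$ and its inverse have norm at most $t^C$. Together with (a), this gives the upper bound.

Now let $\phi\notin E_a$. Write $v(t_0)=v_1+v_2$, where $v_1$ comes from $E_a$ and $v_2$ lies in a fixed maximal positive subspace of $J$. Then $|v_2|\ge t^{-C}$. Since $J(v_1)\le0$, we also have $|v_1|\le C|v(t_0)|\le t^C$. Hence (a) and (b) give $|v(t)|\ge t^{-C}e^{\kappa t}-t^C\ge1$ for large $t$.
\end{proof}

The spaces $E_a$ increase with $a$, as their growth bounds show. For $\phi\neq0$ define $h_\phi(u_0):=\inf\{a:\phi\in E_a\}$. The assertion on dimensions in Theorem \ref{Main2} follows, at every point of $\overline\Omega$. By the lemma,
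\[
t^{-1}\log|\Psi(t,u)|\longrightarrow h_\phi(u_0)
\]
as $t\to\infty$ and $u\to u_0$ through admissible pairs. This limit exists at every $u_0\in\overline\Omega$, so $h_\phi$ is continuous and homogeneous. Compactness of the unit sphere gives
\begin{align}\label{jet}
\log|\Phi(y)|=h_\phi(y)+o(|y|)\qquad(y\in\Omega,\ |y_i|\ge1).
\end{align}

Let $y\in\mathcal C$ and $K:=n(n-1)/2$. By \eqref{jet} and the system for $\Phi$, the $C^{2K}$-norm of $\phi$ on the cube $y+[0,1]^{n-1}$ is at most $\exp(h_\phi(y)+o(|y|))$. This bounds $\phi^*(y)$ from above. The interpolation inequality on the cube gives
\[
|\Phi(y)|^2\le C|y|^{2K}\|\phi\|_{C^K}^2\le C|y|^{2K}\phi^*(y)\,\|\phi\|_{C^{2K}},
\]
which is the matching lower bound. This proves Theorem \ref{Main2}.\\

For Corollary \ref{MainCor}, let $r_1\le\dots\le r_N$ be the real parts of the critical values. They are continuous semialgebraic functions of $y$. Partition the orthant into finitely many connected semialgebraic cones, on each of which the set of equalities $r_j=r_{j+1}$ is constant. On such a cone each $h_\phi$ equals one fixed $r_j$, by continuity. A basis adapted to the filtration by $h_\phi(y)$ at one point therefore works on the whole cone.

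\section{Bases without corners}\label{s4}

Suppose that (Z) holds. Each $S_m$ is a locally uniform limit of $t^{-1}\log\phi_m(ty)$, so it is continuous, and $h_{\phi_m}=\re S_m$. By Theorem \ref{Main2}, (Z) implies (Z$'$).

In this section we assume (Z$'$) and write $h_m:=h_{\phi_m}$. The numbers $h_m(y)$ are the real parts of the critical values, with multiplicity. By continuity this holds on the closed orthant. Comparing dimensions, we see that each subspace $\{\phi:h_\phi(y)\le a\}$ is spanned by the $\phi_m$ it contains. Hence
\begin{align}\label{adapt}
\phi=\sum_mc_m\phi_m\quad\Longrightarrow\quad h_\phi(y)=\max_{c_m\ne0}h_m(y).
\end{align}

Let $2\le k\le n$. Over a point of the face $\R_{>0}^{k-1}\times\{0\}$, the Toda points of size $n$ are those of size $k$ followed by zeros, and they have the same critical values.

\begin{lmm}\label{corner}
Let $u(s)$ be a real analytic arc in $\R_{>0}^{k-1}$, and put $\delta(s):=(\log u(s))'$. Then each $g_m(s):=h_m(u(s),0)$ is of class $C^1$. For each $s$ there is a Toda point $p$ of size $k$ over $u(s)$ with
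\[
g_m(s)=\re S(p),\qquad g_m'(s)=\re\ell_{\delta(s)}(p).
\]
\end{lmm}

\begin{proof}
We work near $s=0$. The Toda points over $u(s)$ are given by finitely many bounded Puiseux series $p(s)$. By Lemma \ref{basic}(2), we have $S(p(s))'=\ell_{\delta(s)}(p(s))$. On either side of $0$, the real parts of two critical values are identical, or else distinct for all small $s\ne0$. So $g_m$ follows a single branch on each side. It remains to show that its two one-sided derivatives at $0$ agree.

By \eqref{jet}, $h_m$ is a locally uniform limit on $\Omega$ of the plurisubharmonic functions $t^{-1}\log|\Phi(ty)|$. By \eqref{lip}, it is Lipschitz in $\log y$ for bounded $y$. Both properties pass to the face. Thus $g_m$ extends to a subharmonic Lipschitz function on a complex disc about $0$.

Its values are real parts of critical values. So for each $\sigma\in\C$, the quotient $(g_m(\rho\sigma)-g_m(0))/\rho$ approaches the finite set of numbers $\re(\ell_{\delta(0)}(p(0))\sigma)$ as $\rho\downarrow0$. Being continuous in $\rho$, it has a limit $G_m(\sigma)$. The convergence is locally uniform by the Lipschitz bound.

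The function $G_m$ is subharmonic and positively homogeneous of degree one on $\C$, and is therefore convex. (This is the convexity of the Phragm\'en--Lindel\"of indicator.) Hence
\[
g_m'(0+)-g_m'(0-)=G_m(1)+G_m(-1)\ge0.
\]
By \eqref{trace}, $\sum_mg_m=0$ for real $s$. These nonnegative jumps have sum zero, so all of them vanish.
\end{proof}

\section{Double Toda points}\label{s5}

For a Toda point of size $k$ over positive parameters, we put
\[
c:=D_{k-1}(0),\qquad\beta:=D_{k-1}'(0)/D_{k-1}(0).
\]
By Lemma \ref{basic}(3), $|c|$ is nonzero and depends only on $q$, and the argument of $c$ is constant in a continuous family.

\subsection{Adding two rows}

Let $n\ge4$ and $k:=n-2$. Let $p^0$ be a simple Toda point of size $k$, regarded as an analytic function of $q'=(q_1,\dots,q_{k-1})$ near a positive base point. For small $\e>0$ and for $v$ near a positive base value, we put
\[
q_k=\e^{n-1},\qquad q_{k+1}=\e^2v^2,\qquad(p_{n-1},p_n)=(\e a,\e b).
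\]
We also write
\[
g(\xi):=(\xi+a)(\xi+b)+v^2=\xi^2-2rw\xi+r^2,
\]
where $(r,w)$ is identified with $(-r,-w)$. Let $U_j(\cos\vartheta)=\sin((j+1)\vartheta)/\sin\vartheta$ be the Chebyshev polynomial of the second kind, and consider the system
\begin{align}\label{limit}
r^{n-1}U_{n-1}(w)=c,\qquad r^{2n}=c^2v^2.
\end{align}
It has $n(n-1)$ solutions, counted with multiplicity.

\begin{lmm}\label{attach}
Each solution of \eqref{limit} at the base point deforms, for small $\e$, to Toda points of size $n$ with the same total multiplicity and with $(p_1,\dots,p_k)=p^0+O(\e)$.

A solution is multiple if and only if $U_{n-1}'(w)=0$. In that case it is double, and $c,r,w,a,b$ are real. The two Toda points arising from it coincide exactly when $v=V(q',\e)$, where $V$ is analytic and
\begin{align}\label{V}
V(q',\e)=\Bigl|\frac{r^n}{c}\Bigr|\Bigl(1+\frac{2rw}{k}\,\beta\e+O(\e^2)\Bigr).
\end{align}
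Here $w$ is fixed, and $r=r(q')$ is determined by the first equation of \eqref{limit}. If $p^0$ is real, then $V$ and the double point are real.
\end{lmm}

\begin{proof}
By \eqref{rec},
\[
D_n=\bigl((z+p_{n-1})(z+p_n)+q_{k+1}\bigr)D_k+q_k(z+p_n)D_{k-1}.
\]
Put $z=\e\xi$ and $D_k(\e\xi)=\e^kf(\xi)$. Then $D_n=z^n$ becomes
\begin{align}\label{scaled}
f(\xi)g(\xi)+(\xi+b)D_{k-1}(\e\xi)=\xi^n.
\end{align}
In particular $D_k=z^k+2\e rwz^{k-1}+O(\e^2)$. Since $p^0$ is simple, $p_1,\dots,p_k$ are holomorphic functions of $D_k$. A common shift of the $p_i$ translates $D_k$, so $p_i=p_i^0+2\e rw/k+O(\e^2)$. Hence
\[
D_{k-1}(\e\xi)=c\bigl(1+\e\beta(\xi+2rw/k)+O(\e^2)\bigr).
\]
Division by $g$ and the implicit function theorem eliminate $f$ from \eqref{scaled}. What remains is the congruence
\[
\xi+b\equiv\xi^n/D_{k-1}(\e\xi)\pmod g,
\]
which determines $b$, together with $g(-b)=v^2$. The coefficient of $\xi$ in $\xi^j\bmod g$ is $r^{j-1}U_{j-1}(w)$. Also $g(-b)$ is the product of $\xi+b$ over the roots of $g$. So the equations for $(r,w)$ are
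\begin{align*}
c&=r^{n-1}U_{n-1}(w)\Bigl(1-\frac{2\e\beta rw}{k}\Bigr)-\e\beta r^nU_n(w)+O(\e^2),\\
c^2v^2&=r^{2n}\Bigl(1-\frac{2n\e\beta rw}{k}\Bigr)+O(\e^2).
\end{align*}
This is a holomorphic deformation of \eqref{limit}, which proves the first assertion.

A solution of \eqref{limit} is multiple exactly when $U_{n-1}'(w)=0$. The zeros of $U_{n-1}'$ are real and simple, so it is then double. Both $r^{n-1}/c$ and $r^n/c=\pm v$ are real. Hence $r$ and $c$ are real, and so are $b$ and $a$.

Near such a solution, the two equations give $r$ and then $v$ as functions of $(w,q',\e)$. The function $v$ has a nondegenerate critical point in $w$, and $V$ is its value there. To first order in $\e$ we may compute $V$ with $w$ fixed. The identity
\[
(w^2-1)U_{n-1}'=nU_n-(n+1)wU_{n-1}
\]
gives $U_n(w)/U_{n-1}(w)=(n+1)w/n$. Therefore, at $\e=0$,
\[
\frac{\partial\log V}{\partial\e}=\beta rw\Bigl(\frac{n}{n-1}\Bigl(\frac2k+\frac{n+1}{n}\Bigr)-\frac nk\Bigr)=\frac{2\beta rw}{k}.
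\]
If $p^0$ is real, every step above is real.
\end{proof}

\begin{prp}\label{real}
For every $n\ge4$ there is a real Toda point of multiplicity two over a point of $\R_{>0}^{n-1}$.
\end{prp}

\begin{proof}
The values $p_j=k+1-2j$, $q_j=j(k-j)$ give a Toda point of size $k$. Indeed, $L$ is then conjugate to the image of the nilpotent matrix $\bigl[\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\bigr]$ in the irreducible $k$-dimensional representation of $\mathfrak{sl}_2$. By Lemma \ref{basic}(1), there is a real simple point $p^0$ nearby, over positive parameters.

Since $n\ge4$, the polynomial $U_{n-1}$ has local extrema of both signs. Choose $w$ with $U_{n-1}'(w)=0$ and $cU_{n-1}(w)>0$. Then \eqref{limit} can be solved with $r,v>0$, and Lemma \ref{attach} applies.
\end{proof}

\subsection{Size six}

To obtain a non-real double point from \eqref{V}, we need a family in which $c$ is real and $\im\beta$ changes sign.

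\begin{lmm}\label{six}
Let $q'=(1,1,\eta^6,\tau^{-2},\tau^{-2})$ with $\eta>0$ small and fixed. For $\tau$ near $1$, all $720$ Toda points of size six are simple. There are a branch $p^0(\tau)$ and a value $\tau_0$ such that
\begin{enumerate}
\item $c>0$ on this branch;
\item $\im\beta$ has a simple zero at $\tau_0$;
\item at $\tau_0$, the only Toda points with the same $\re p$, $c$ and $\beta$ as $p^0$ are $p^0$ and $\overline{p^0}$.
\end{enumerate}
\end{lmm}

\begin{proof}
Put $\omega:=e^{\pi i/6}$ and $\varrho:=e^{2\pi i/3}$. The Toda points of size three over $q=(1,1)$ are
\[
\pm(\sqrt2,0,-\sqrt2),\qquad\pm P,\qquad\pm\overline P,\qquad\text{where }P:=(\omega,-\sqrt3,\overline\omega).
\]
They are distinct, hence simple.

Let $D_{[i,j]}$ be the principal minor of $z+L$ on the rows $i,\dots,j$. Put $A:=D_{[1,2]}$, $B:=D_{[4,5]}$ and $\tilde B:=D_{[5,6]}$. Then
\[
D_6=D_{[1,3]}D_{[4,6]}+\eta^6A\tilde B,\qquad D_5=D_{[1,3]}B+\eta^6(z+p_5)A.
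\]
Write $D_{[1,3]}(\eta\xi)=\eta^3f(\xi)$ and $D_{[4,6]}(\eta\xi)=\eta^3\tilde f(\xi)$. Near a pair of Toda points of the two blocks, $p$ is a holomorphic function of $f,\tilde f,\eta,\tau$. The equation $D_6=z^6$ becomes
\begin{align}\label{ff}
f\tilde f=\xi^6-A(\eta\xi)\tilde B(\eta\xi).
\end{align}
At $\eta=0$ the right side has six distinct roots, so each of its $20$ ordered factorizations into monic cubics extends analytically. This gives $6\cdot6\cdot20=720$ distinct Toda points. Hence these are all of them, and they are simple. On each branch,
\begin{align}\label{cb}
c=\eta^3f(0)B(0)+O(\eta^6),\qquad\beta=\frac{f'(0)}{\eta f(0)}+\frac{B'(0)}{B(0)}+O(\eta).
\end{align}

Take the pair $(P,\overline P/\tau)$. At $\eta=0$ we have, modulo $z^2$,
\[
A\equiv\overline\varrho(1-iz),\qquad B\equiv\varrho\tau^{-2}(1+i\tau z),\qquad\tilde B\equiv\overline\varrho\tau^{-2}(1-i\tau z).
\]
Let $p^0$ be the branch with $f=\xi^3+\overline\varrho/\tau$ at $\eta=0$. The coefficients of $\xi^2$ in $f$ and $\tilde f$ are $O(\eta)$, so the two blocks move only by $O(\eta^2)$. Then \eqref{ff} gives
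\[
f=\xi^3+\frac{\overline\varrho}{\tau}\Bigl(1-\frac{i(1+\tau)}{2}\eta\xi\Bigr)+O(\eta^2).
\]
By \eqref{cb},
\[
c=\eta^3\tau^{-3}(1+O(\eta)),\qquad\beta=\frac{i(\tau-1)}{2}+O(\eta),
\]
with errors analytic in $(\tau,\eta)$. Since $c^6$ is real, we get (1). The implicit function theorem gives (2), with $\tau_0=1+O(\eta)$.

For (3), suppose that a branch has the same $\re p$, $c$ and $\beta$ as $p^0$ at $\tau_0$, along a sequence $\eta\to0$. The real parts force its limiting blocks to be $P$ or $\overline P$, and $P/\tau$ or $\overline P/\tau$. As $\beta$ is bounded, its limiting $f$ satisfies $f'(0)=0$. Three numbers of equal modulus with sum zero form an equilateral triangle. Applying this to the reciprocals of the roots, we get $f=\xi^3+f(0)$ with $f(0)^2=A(0)\tilde B(0)$.

Now $B(0)\tilde B(0)>0$, so $c>0$ requires $A(0)B(0)>0$. This leaves only the pair $(P,\overline P/\tau)$ and its conjugate. The sign of $f(0)$ is then fixed by $c>0$. So the branch is $p^0$ or $\overline{p^0}$.
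\end{proof}

\subsection{Size eight}

\begin{prp}\label{complex}
There is a Toda point $p_0$ of size eight and multiplicity two, over a point $y_0\in\R_{>0}^7$, such that
\begin{enumerate}
\item the differential $d\zeta$ of Lemma $\ref{fold}$ maps the real tangent space at $y_0$ onto $\C$;
\item every Toda point $p\ne p_0,\overline{p_0}$ over $y_0$ with $\re p=\re p_0$ is simple.
\end{enumerate}
\end{prp}

\begin{proof}
Apply Lemma \ref{attach} to the branch $p^0(\tau)$, choosing $w$ with $U_7'(w)=0$ and $U_7(w)>0$. Note that $w\ne0$. By \eqref{V} and Lemma \ref{six}(2), the analytic function $\e^{-1}\im V$ has a simple zero $\tau_\e$, and $\tau_\e\to\tau_0$ as $\e\to0$. Taking $\tau=\tau_\e$ and $v=V>0$, we obtain a double point $p_0$ over a positive point $y_0$. The function $\zeta$ is a unit times $v-V$. The derivative of $v-V$ in $v$ is $1$, and its derivative in $\tau$ is not real. This proves (1).

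We show that (2) holds for small $\e$. Applied to all $720$ points of size six, Lemma \ref{attach} accounts for all $720\cdot56=8!$ Toda points. Suppose that, along a sequence $\e\to0$, there is a multiple point $p$ with $\re p=\re p_0$. Passing to a subsequence, we may assume that it arises from a fixed branch $p^1(\tau)$ of size six and a fixed double solution of \eqref{limit}.

The first six coordinates give $\re p^1=\re p^0$ at $\tau_0$. The last two show that both double solutions have the same $(a,b)$, since these numbers are real. They therefore have the same $g$, and hence the same $(r,w)$ and $c$. By Lemma \ref{basic}(3), the two branches have the same $c$ for all $\tau$ near $\tau_0$.

The two functions $V$ agree at $(\tau_\e,\e)$. So \eqref{V} shows that the two branches have the same $\beta$ at $\tau_0$. By Lemma \ref{six}(3), $p^1$ is $p^0$ or $\overline{p^0}$. Thus $p$ is $p_0$ or $\overline{p_0}$.
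\end{proof}

\section{Proof of Theorem \ref{Main1}}\label{s6}

Products and exponentials of vectors are taken coordinatewise.

\subsection{The case: $n\ge4$ and $\overline\lambda$ is a permutation of $\lambda$}

Suppose that (Z) holds. Take the real double point $p_0$ over $y_0$ from Proposition \ref{real}. By Lemma \ref{basic}(4), every other Toda point $p$ over $y_0$ has $\re p\ne p_0$. We may therefore choose a real $\delta$ such that $\re\ell_\delta(p)\ne\ell_\delta(p_0)$ for all these $p$, and such that $\zeta$ has positive derivative at $s=0$ along $u(s):=y_0e^{s\delta}$.

The values $S_\pm=T\pm\zeta^{3/2}$ are real and distinct for small $s>0$. They are non-real and conjugate for small $s<0$. By Lemma \ref{corner}, the derivative of $h_m(u(s))$ is continuous. So on a small interval about $0$, each $h_m$ either follows the two Toda points near $p_0$ throughout, or follows other Toda points throughout.

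The real parts of the other critical values have derivatives different from those of $\re S_\pm$. Hence we can choose small $s_1>0>s_2$ at which none of them equals $\re S_\pm$. Counting at $s_1$, we see that exactly two indices follow the pair. We number them so that
\[
h_1(u(s_1))<h_2(u(s_1)).
\]
At $u:=u(s_2)$, the value $S_1(u)$ is one of $S_\pm$, so it is not real. Moreover $h_m(u)\ne h_1(u)$ for $m\ge3$.

The equation \eqref{toda} has real coefficients. So $\overline{\phi_1}\in\W$, and we may write $\overline{\phi_1}=\sum c_m\phi_m$. Since $\overline{\phi_1}$ and $\phi_1$ have the same absolute value, \eqref{adapt} shows that $h_m\le h_1$ everywhere whenever $c_m\ne0$. Thus $c_2=0$, and $h_m(u)<h_1(u)$ for all $m\ne1$ with $c_m\ne0$. By (Z),
\[
\exp\bigl(-2i\im\log\phi_1(tu)\bigr)=\frac{\overline{\phi_1(tu)}}{\phi_1(tu)}\longrightarrow c_1\qquad(t\to\infty).
\]
However, $\im\log\phi_1(tu)=t\im S_1(u)+o(t)$ is continuous and unbounded, so the left side has no limit. This contradiction proves part (1).

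\subsection{The case: $n\ge8$ and $\lambda$ is arbitrary}

Suppose that (Z$'$) holds. We work on the face $\R_{>0}^7\times\{0\}$, with $p_0$ and $y_0$ as in Proposition \ref{complex}. In the coordinates $\log y$, choose a real plane $\Pi$ such that
\begin{itemize}
\item $d\zeta$ maps $\Pi$ isomorphically onto $\C$;
\item for each Toda point $p'$ over $y_0$ with $\re p'\ne\re p_0$, the linear form $\mu_{p'}(\delta):=\re\ell_\delta(p'-p_0)$ does not vanish identically on $\Pi$.
\end{itemize}
A generic plane has both properties. Define $\delta(s)\in\Pi$ by $d\zeta(\delta(s))=e^{is}$, and consider the loop
\[
u(s):=y_0e^{\rho\delta(s)},\qquad0\le s\le2\pi,
\]
with $\rho>0$ small. Write $T(s):=T(u(s))$. To a Toda point $p$ over $u(s)$ we attach the vector
\[
j(p):=\re\bigl(S(p)-T(s),\ \ell_{\rho\delta'(s)}(p)-T'(s)\bigr)\in\R^2.
\]
The point $p$ is close to a Toda point $p'$ over $y_0$. There are three cases, and the estimates below are uniform in $s$.

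\begin{enumerate}
\item[(i)] $p'$ is $p_0$ or $\overline{p_0}$. By Lemma \ref{fold},
\begin{align}\label{half}
j(p)=\pm\rho^{3/2}\Bigl(\cos\frac{3s}{2},\ -\frac32\sin\frac{3s}{2}\Bigr)+O(\rho^{5/2}).
\end{align}
\item[(ii)] $p'$ is another point with $\re p'=\re p_0$. By Proposition \ref{complex}(2), its critical value is analytic near $y_0$. By Lemma \ref{basic}(2), $\re(S-T)$ vanishes to second order at $y_0$ on the real domain. Hence $j(p)=O(\rho^2)$.
\item[(iii)] $\re p'\ne\re p_0$. If $\re S(p')\neq\re S(p_0)$, then $|j(p)|$ is bounded below. Otherwise, integrating Lemma \ref{basic}(2) along a radius gives
\[
j(p)=\rho\bigl(\mu_{p'}(\delta(s)),\,\mu_{p'}(\delta'(s))\bigr)+o(\rho).
\]
The vectors $\delta(s)$ and $\delta'(s)$ span $\Pi$. In either case, $|j(p)|\ge c_0\rho$ for a constant $c_0>0$.
\end{enumerate}

Fix $\rho$ so small that the three ranges of $|j(p)|$ are separated, and that the two signs in \eqref{half} are separated. Put $\gamma_m(s):=h_m(u(s),0)-\re T(s)$. By Lemma \ref{corner}, $(\gamma_m,\gamma_m')$ is a continuous closed curve, and its value at each $s$ is one of the vectors $j(p)$. So each of these curves stays in one of the three cases.

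At every $s$, the number $\re S_+$ is one of the $h_m(u(s),0)$. Since there are finitely many $m$, one of these functions agrees with $\re S_+$ on an interval. Its curve therefore belongs to case (i). By continuity it satisfies \eqref{half} with the same sign for all $s\in[0,2\pi]$. But then $\gamma_m(0)$ and $\gamma_m(2\pi)$ are nonzero and have opposite signs, although $u(0)=u(2\pi)$. This contradiction proves part (2), and completes the proof of Theorem \ref{Main1}.

\end{document}
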